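\documentclass[a4paper]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{tikz}

\newtheorem{Theorem}{Theorem}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\def\ZZ{{\mathbb Z}}
\def\S{{\mathbf S}}

\begin{document}

\title{Four-bridge twins of tunnel number one knots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of the criteria of Jang and Paoluzzi for a tunnel
number one knot to share its double branched cover with a different knot. In the
main case, the second knot is obtained by lifting an arc to the double branched
cover of a trivial knot.
\end{abstract}


\section{Introduction}
\label{s:intro}

An \emph{unknotting tunnel} for a knot $K\subset\S^3$ is an arc $\tau$, meeting
$K$ exactly in its endpoints, such that the exterior of $K\cup\tau$ is a
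handlebody. Knots that possess one are called \emph{tunnel number one knots}.
Among them are the \emph{$(1,1)$-knots}, which meet each solid torus of some
genus-one Heegaard splitting of $\S^3$ in a single boundary-parallel arc. These in
turn include the $2$-bridge knots, each of which can be recovered from the double
cover of $\S^3$ branched along it \cite{HR}. Jang and Paoluzzi discovered that the
opposite happens when the bridge number is large. We use their terminology.

\begin{definition}
Write $M(K,2)$ for the double cover of $\S^3$ branched along $K$. Two inequivalent
knots $K$ and $K'$ are \emph{$2$-twins} if $M(K,2)$ is homeomorphic to $M(K',2)$.
A knot is \emph{determined by its double branched cover} if it has no $2$-twin.
\end{definition}

The purpose of this note is to simplify the proof of their main result.

\begin{Theorem}[{Jang--Paoluzzi \cite[Theorem 1]{JP}}]\label{t:main}
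Suppose that $K$ has tunnel number one and bridge number $b$, and put $M=M(K,2)$.
\begin{enumerate}
\item[(1)] If $b\ge5$, then $M$ does not determine $K$.
\item[(2)] If $M$ has Heegaard genus $2$, then either $b=3$, in which case $K$ is
a $(1,1)$-knot, or $M$ does not determine $K$.
\item[(3)] If $K$ is a $(1,1)$-knot and $b\ge4$, then $M$ does not determine $K$.
\end{enumerate}
\end{Theorem}

The substance of the theorem is (1), for which one shows that $M$ is the double
branched cover of a knot with at most four bridges. The argument of \cite{JP}, the
only earlier one known to us, takes place in $M$. It constructs a genus-three
Heegaard splitting of $M$ and lifts a strong inversion of $K$ to two involutions.
It singles out one of these, using the connectedness of their fixed-point sets
(Smith theory) and the position of the lifts of the tunnel. That involution must
then be recognised as the standard hyperelliptic involution of both genus-three
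handlebodies.

We replace these steps by a count: \emph{if two arcs share three bridges, and each
gets at least one, then one of them gets exactly one}. This arc closes up to a
trivial knot. The lift of the other arc to the double branched cover of that
trivial knot is the knot we want. The only Heegaard surface to be lifted is a
sphere, and no involution of a genus-three handlebody has to be identified.

The ingredients are classical. The theta-curve that we use, and the triviality of
two of its constituent knots, go back to Morimoto, Sakuma and Yokota \cite{MSY}.
The construction of $2$-twins from theta-curves is due to Zimmermann \cite{Z}, and
is modelled on a construction of Nakanishi and Sakuma for links; see the survey
\cite[Section 4]{P}. Mednykh and Reni \cite{MR} proved the analogous statement
that an unbranched double cover of a genus-two manifold is a double branched cover
of $\S^3$. None of these results is assumed below. Our contribution is the
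observation that the sphere which shows a constituent knot to be trivial lifts to
a $4$-bridge sphere for the twin.

Assertions (2) and (3) take only a few lines, and we deduce them as in \cite{JP}.
As there, the supplementary clause in (2) is a quotation of Kim's theorem
\cite{K}: \emph{every tunnel number one knot of bridge number $3$ is a
$(1,1)$-knot}. (This also follows from the Minimum Bridge Number Theorem of
\cite{CM}.) It plays no part in the construction of twins.

Section~\ref{s:prfthm} contains the proof, followed by a remark comparing our twin
with that of \cite{JP}.


\section{Proof of Theorem~\ref{t:main}}
\label{s:prfthm}

We work in the PL category. Disjoint proper arcs in a ball are \emph{trivial} if
they have disjoint \emph{bridge discs}, each bounded by one of the arcs together
with an arc in the boundary of the ball. A decomposition of $\S^3$ into two balls,
each meeting a link in $n$ trivial arcs, is an \emph{$n$-bridge presentation} of
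the link. We need two standard facts, on which \cite{JP} also relies.

\begin{itemize}
\item[(A)] \emph{Let $V\cup W$ be a genus-two Heegaard splitting of a closed
orientable $3$-manifold $N$. Any double cover $V\to B$ of a ball, branched along
three trivial arcs, extends to a double branched cover $N\to\S^3=B\cup B'$, where
$B\cup B'$ is a $3$-bridge presentation of the branch link.} This is the theorem
of Birman--Hilden and Viro \cite{BH,V}. It holds because the gluing map can be
isotoped to commute with the hyperelliptic involution.

\item[(B)] \emph{The double branched cover of a link in $\S^3$ is a
$\ZZ/2\ZZ$-homology sphere if and only if the link is a knot.} Indeed, its first
homology is presented by the symmetrised Seifert matrix of a connected Seifert
surface \cite[Chapter 9]{L}. Modulo $2$ this is the intersection form of the
surface, which is non-singular exactly when the boundary is connected.
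\end{itemize}

\paragraph{Construction of the twin.}
In the ball $B=[0,4]\times[-1,1]^2$ consider the arcs
$$
t_i=\{i\}\times\{0\}\times[-1,1]\quad(i=1,2,3),\qquad
e=[1,2]\times\{0\}\times\{0\},
$$
which spell the letters \textsf{HI} (Figure~\ref{f:HI}). Let $p\colon V\to B$ be
the double cover branched along $t_1\cup t_2\cup t_3$, and cut $B$ by a plane
between the two letters. The part containing \textsf{H} lifts to a solid torus
with core $p^{-1}(e)$, and the part containing \textsf{I} lifts to a $1$-handle
attached to it. So, if $\tau$ is an unknotting tunnel for $K$, we may identify $V$
with a regular neighbourhood of $K\cup\tau$ in such a way that $K=p^{-1}(e)$. By
(A), $p$ extends to a double cover $p\colon\S^3\to B\cup B'$ whose branch link $L$
meets $B'$ in three trivial arcs. By (B), $L$ is a knot.

The endpoints of $e$ cut $L$ into two arcs. Both enter $B'$, because these
endpoints lie on different components of $L\cap B$. Hence one arc, $a$, contains
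one component of $L\cap B'$, and the other, $c$, contains two. Thus $a$ consists
of half of $t_1$, a trivial arc in $B'$, and half of $t_2$. It follows that the
knot $a\cup e$ meets each of $B$ and $B'$ in a single trivial arc, the one in $B$
being planar.

Let $q$ be the double cover of $B\cup B'$ branched along $a\cup e$. Then
$q^{-1}(B)$ and $q^{-1}(B')$ are balls, so their union is a $3$-sphere. In it the
two lifts of $c$, which share their endpoints, form a knot
$$
K'=q^{-1}(c).
$$

\begin{figure}[tb]
\begin{center}
\begin{tikzpicture}[scale=1.05]
\draw[gray] (0,-1) rectangle (4,1);
\draw (1,-1)--(1,1) node[above]{$t_1$};
\draw (2,-1)--(2,1) node[above]{$t_2$};
\draw (3,-1)--(3,1) node[above]{$t_3$};
\draw[line width=2pt] (1,-1)--(1,0)--(2,0)--(2,-1);
\node at (1.5,0.22) {$e$};
\node at (0.75,-0.5) {$a$};
\node at (2.25,-0.5) {$a$};
\node at (0.8,0.5) {$c$};
\node at (2.2,0.5) {$c$};
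\node at (3.2,0) {$c$};
\node at (2,-1.35) {$B$};
\draw[->] (5.6,0)--(4.4,0) node[midway,above]{$q$};
\draw[gray] (6,-1) rectangle (10,1);
\draw[line width=2pt] (6,0)--(10,0);
\draw (7,-1)--(7,1);
\draw (8,-1)--(8,1);
\draw (8.6,1) arc (180:360:0.45);
\draw (8.6,-1) arc (180:0:0.45);
\node at (8,-1.35) {$q^{-1}(B)$};
\end{tikzpicture}
\end{center}
\caption{The ball $B$ and its double cover branched along the thick arc. The
argument does not depend on which halves of $t_1$ and $t_2$ belong to $a$.}
\label{f:HI}
\end{figure}

\paragraph{The knot $K'$ has a $4$-bridge presentation.}
Take disjoint bridge discs for $L\cap B'$, and the bridge discs
$D_i=\{i\}\times[0,1]\times[-1,1]$ for the $t_i$. The discs of the two arcs of
$c\cap B'$ miss $a\cup e$, and so does $D_3$. Each of these three therefore lifts
to two bridge discs for $K'$. For $i=1,2$, the disc $D_i$ meets $a\cup e$ exactly
in one half of $t_i$. Its preimage, two copies of $D_i$ glued along that half, is
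a bridge disc for the arc of $K'$ lying over the other half. So $K'$ meets
$q^{-1}(B')$ in $2+2$ trivial arcs, and $q^{-1}(B)$ in $1+1+2$ trivial arcs.

\paragraph{The knots $K$ and $K'$ have the same double branched cover.}
Let $\theta=a\cup c\cup e$. The group $H_1(\S^3\setminus\theta;\ZZ/2\ZZ)$ has
order four, and its non-zero elements are the meridians $\mu_a,\mu_c,\mu_e$ of the
three edges. Let $X$ be the associated four-fold cover of $\S^3$ branched along
$\theta$. Dividing by $\mu_e$ kills the meridian of $e$ and neither of the other
two. Hence $X/\langle\mu_e\rangle\to\S^3$ is the double cover $p$ branched along
$a\cup c$, and $X\to X/\langle\mu_e\rangle$ is the double cover branched along
$p^{-1}(e)=K$. Thus $X\cong M(K,2)$. Exchanging $e$ with $c$, and $p$ with $q$,
gives $X\cong M(K',2)$.

If $b\ge5$, then $K'$ has smaller bridge number than $K$, so it is a $2$-twin of
$K$. This proves (1).

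\paragraph{Covers of genus two.}
Suppose that $M$ has a Heegaard splitting of genus two. By (A), $M$ is the double
branched cover of a link with a $3$-bridge presentation. By (B), applied first to
$K$ and then to this link, the link is a knot. It is a $2$-twin of $K$ whenever
$b\ge4$.

If $M$ has Heegaard genus $2$, then $b\ge3$, since a $b$-bridge presentation of
$K$ lifts to a splitting of genus $b-1$. Together with Kim's theorem for the case
$b=3$, this proves (2).

Finally, let $K$ be a $(1,1)$-knot. Cutting either of the two solid tori along a
meridian disc disjoint from $K$ leaves a ball with one trivial arc. This ball
lifts to a ball in $M$, and the disc lifts to two discs. Each solid torus
therefore lifts to a genus-two handlebody, so $M$ has a splitting of genus two,
and (3) follows.
\qed

\begin{remark}
The knot $K'$ is the knot called $K_u$ in \cite{JP}. Indeed, the deck
transformations $\mu_a$ and $\mu_c$ of $X$ are the two lifts of the strong
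inversion of $K$ defined by $p$. The tunnel crosses the axis of this inversion
over $t_3\subset c$, so $\mu_c$ is the lift $u$ whose fixed-point set meets the
lifts of the tunnel. That $u$ is hyperelliptic on a genus-three splitting of $M$
is now a consequence of the $4$-bridge presentation of $K'$, rather than a step
towards it.
\end{remark}


\end{document}
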